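\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\val}{val}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\vf}{\mathbf{v}}
\newcommand{\wf}{\mathbf{w}}
\newcommand{\uf}{\mathbf{u}}
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep}

\title{Dependencies among dependencies characterise skew-linear matroids}
\author{Claude}
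\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rota and Crapo asked for a coordinate-free theory of the dependencies among the circuits of a matroid. We determine when such a theory exists. Call a matroid on the circuits of $M$ a derived matroid if the circuits inside each set $X$ form a flat whose rank is the nullity of $X$. We prove that three conditions on a connected matroid are equivalent: it is representable over a division ring; each of its parallel extensions has a derived matroid; it can be derived infinitely many times. Moreover, compatible derived matroids of the parallel extensions are in bijection with equivalence classes of representations.

We deduce a combinatorial characterisation of realisability over $\CC$, and show that the generic Oxley--Wang derived matroids of large parallel extensions count the rational components of the realisation space. Finally, we give a rational matroid with no derived matroid that is invariant under its automorphisms. Hence there is no canonical construction of derived matroids. This disproves conjectures of Freij-Hollanti, Jurrius and Kuznetsova, and of Dewar, Liwski, Lundqvist and Mohammadi.
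\end{abstract}

\section{Introduction}

A basic problem of matroid theory is to recognise combinatorially the matroids that come from vectors. Let $M$ be a matroid on a finite set $E$. A \emph{representation} of $M$ over a division ring $\Delta$ is a tuple $\vf=(v_e)_{e\in E}$ in a left $\Delta$-vector space whose linearly independent subfamilies are the independent sets of $M$. The matroid is \emph{skew-linear} if it has a representation over some division ring. A representation over $\CC$ is called a \emph{realisation}.

A representation carries more combinatorial information than its matroid. Each circuit $c$ is the support of a vector $r_c$, unique up to scaling, in the space of relations
\[
K(\vf)=\Big\{r\in\Delta^E : \sum_{e\in E} r_ev_e=0\Big\}.
\]
These \emph{circuit vectors} represent a new matroid $\delta(\vf)$ on the set $\Ccal(M)$ of circuits, the \emph{Oxley--Wang derived matroid} \cite{OW}. Dewar, Liwski, Lundqvist and Mohammadi \cite{DLLM} showed that $\delta(\vf)$ governs the liftings of $\vf$ to one dimension higher, and used this to reprove Whiteley's picture theorem.

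Rota and Crapo asked whether these dependencies among dependencies can be described without coordinates, giving matroids a theory of syzygies and resolutions; see \cite{OW,FJK} for the history. The question has several formulations. We use the one in which the obvious ranks in $\delta(\vf)$ are retained. For $X\subseteq E$, write $\eta(X)=|X|-\rk(X)$ for the nullity of $X$ and $\Ccal(X)$ for the set of circuits contained in $X$.

\begin{definition}\label{def:derived}
A \emph{derived matroid} of $M$ is a matroid on $\Ccal(M)$ in which $\Ccal(X)$ is a flat of rank $\eta(X)$ for every $X\subseteq E$. A \emph{derived sequence} of $M$ is a sequence $M=M_0,M_1,M_2,\ldots$ in which each $M_{i+1}$ is a derived matroid of $M_i$.
\end{definition}

Every $\delta(\vf)$ is a derived matroid. A derived matroid of $M$ is the same thing as an \emph{adjoint} of the dual $M^*$ in the sense of Cheung \cite{Cheung}. The V\'amos matroid has none. On the other hand, every matroid of nullity three has one, so a single derived matroid is far from forcing coordinates.

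\begin{definition}
Let $M^{(k)}$ be the matroid on $E\times[k]$ obtained by replacing each element of $M$ with $k$ parallel copies, and let $\vf^{(k)}$ be obtained from $\vf$ by repeating each vector $k$ times. A \emph{derived system} of $M$ is a sequence $(D_k)_{k\ge1}$ in which $D_k$ is both a derived matroid of $M^{(k)}$ and a restriction of $D_{k+1}$.
\end{definition}

In the language of liftings, parallel copies are points that coincide in the picture but may be lifted to different heights.

\subsection{Our contribution}

\subsubsection{Characterising skew-linear matroids}

Our first result says that combinatorial syzygies exist exactly when linear ones do.

\begin{introthm}[Linearity via derived matroids]\label{thm:A}
The following are equivalent for a connected matroid $M$:
\begin{enumerate}
\item $M$ is skew-linear;
\item $M^{(k)}$ has a derived matroid for every $k$;
\item $M$ has an infinite derived sequence.
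\end{enumerate}
Moreover, every infinite derived sequence of $M$ arises by iterating the Oxley--Wang construction from a representation of $M$.
\end{introthm}

Dually, a connected matroid is skew-linear if and only if all of its series extensions have adjoints.

The two closest earlier results both concern iterated operations. Fu, Tang and Wang \cite{FTW} showed that an infinite sequence of adjoints of a connected matroid converges to a projective geometry, which gives coordinates in rank at least four. B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o and Schwarcz \cite{BGILPS} proved that a connected matroid is skew-linear if and only if it can be tensored with $U_{2,3}$ arbitrarily many times. Condition (ii) involves no iteration. Condition (iii) is not covered by \cite{FTW}, since a derived sequence dualises at every step, and having an adjoint is not preserved by duality \cite{AKW}.

\subsubsection{Recovering the representation}

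Representations $\vf,\wf$ over $\Delta$ are \emph{projectively equivalent} if $K(\wf)=K(\vf)\Lambda$ for an invertible diagonal matrix $\Lambda$. Representations $\vf$ over $\Delta$ and $\wf$ over $\Delta'$ are \emph{equivalent} if there is a representation $\uf$ over a division ring $\Delta_0$, with embeddings $\iota\colon\Delta_0\to\Delta$ and $\iota'\colon\Delta_0\to\Delta'$, such that $\iota\uf$ and $\iota'\uf$ are projectively equivalent to $\vf$ and $\wf$ respectively. Equivalent representations have the same derived matroids. We prove that nothing else is lost.

\begin{introthm}[Derived systems are representations]\label{thm:B}
Let $M$ be a connected matroid of rank at least two, and let $(D_k)$ be a derived system of $M$. Then $M$ has a representation $\vf$ with $D_k=\delta(\vf^{(k)})$ for all $k$, and $\vf$ is unique up to equivalence.
\end{introthm}

The idea is to use the parallel copies as the terms of a free algebra, and the circuits as equations between terms. The exchange axiom then forces this algebra to be a module.

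\subsubsection{Realisability over fields}

One excluded minor separates fields from division rings.

\begin{introthm}[Realisability via derived matroids]\label{thm:C}
Let $M$ be a connected matroid on $n$ elements.
\begin{enumerate}
\item $M$ is representable over a field if and only if every $M^{(k)}$ has a derived matroid with no non-Pappus minor.
\item $M$ is realisable over $\CC$ if and only if every $M^{(k)}$ has a derived matroid with no non-Pappus minor and no $\mathrm{PG}(2,p)$ minor for any prime $p$.
\end{enumerate}
In both cases it suffices to test one value $k=\kappa(n)$, for a computable function $\kappa$.
\end{introthm}

We do not obtain a useful bound on $\kappa$. Without the excluded minors, no computable bound exists.

\begin{introthm}[Lengths of derived sequences]\label{thm:D}
No algorithm decides whether a connected matroid has an infinite derived sequence, and condition \textup{(ii)} of Theorem~\ref{thm:A} cannot be restricted to a computable range of $k$. For every $\ell\ge0$ there is a connected matroid whose longest derived sequence has the form $M_0,\ldots,M_\ell$.
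\end{introthm}

\subsubsection{Generic and canonical derived matroids}

A \emph{generic Oxley--Wang derived matroid} of $M$ is a matroid $\delta(\vf)$ with $\vf$ a generic point of the realisation space $\Gamma_M$. It is conjectured in \cite[Conjecture 5.5]{DLLM} that there is only one. Theorem~\ref{thm:B} lets us count them after adding parallel copies.

\begin{introthm}[Counting generic derived matroids]\label{thm:E}
Let $M$ be a connected realisable matroid of rank at least two. For all large $k$, the number of generic Oxley--Wang derived matroids of $M^{(k)}$ equals the number of irreducible components of $\Gamma_M$ over $\QQ$.
\end{introthm}

One might still hope to choose a derived matroid canonically, even if the choice is not representable. Freij-Hollanti, Jurrius and Kuznetsova \cite{FJK} and Shin \cite{Shin} have each constructed a matroid on $\Ccal(M)$ from $M$ alone. The former conjectured that theirs satisfies Definition~\ref{def:derived} whenever some matroid does \cite[\S8.2]{FJK}. No construction that respects isomorphisms has this property.

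\begin{introthm}[No canonical derived matroid]\label{thm:F}
There is a rank-$3$ matroid, realisable over $\QQ$, with an involutive automorphism that preserves none of its derived matroids.
\end{introthm}

Both conjectures are therefore false.

\subsection{Structure of paper}

Section~\ref{sec:prelim} collects basic facts on derived matroids and rank functions on rings. Section~\ref{sec:systems} proves Theorem~\ref{thm:B}, and Section~\ref{sec:sequences} deduces Theorem~\ref{thm:A}. Section~\ref{sec:fields} proves Theorems~\ref{thm:C} and~\ref{thm:D} and gives an application to liftings. Section~\ref{sec:generic} proves Theorems~\ref{thm:E} and~\ref{thm:F}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matroid terminology}

We follow \cite{Oxley}. Write $\rk(S\mid Z)$ for the rank of $S$ after contracting $Z$. A finite set $S$ is \emph{independent over} $Z$ if $\rk(S\mid Z)=|S|$, and \emph{skew} to $Z$ if $\rk(S\mid Z)=\rk(S)$. If $S$ is independent over $Z$ and $S_1,\ldots,S_m\subseteq S$, then
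\begin{equation}\label{eq:intersect}
\bigcap_i\cl(Z\cup S_i)=\cl\Big(Z\cup\bigcap_iS_i\Big).
\end{equation}
Section~\ref{sec:systems} uses infinite matroids. They are all finitary: a set is independent when its finite subsets are. There $\rk(S\mid Z)$ is the minimum of $\rk(S\mid Z_0)$ over finite $Z_0\subseteq Z$, and \eqref{eq:intersect} still holds.

\subsection{Basic properties of derived matroids}

\begin{lemma}\label{lem:triangular}
The following hold in any derived matroid of $M$, for all $X,Y\subseteq E$.
\begin{enumerate}
\item If circuits $c_1,\ldots,c_m$ satisfy $c_i\not\subseteq X\cup c_1\cup\cdots\cup c_{i-1}$ for all $i$, then they are independent over $\Ccal(X)$.
\item $\rk(\Ccal(X)\cup\Ccal(Y))=\eta(X)+\eta(Y)-\eta(X\cap Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $c_i$ lies outside the flat $\Ccal(X\cup c_1\cup\cdots\cup c_{i-1})$. In (ii), the upper bound is submodularity. For the lower bound, extend a basis of $X\cap Y$ to a basis $B$ of $Y$. The set $Y\setminus(X\cup B)$ has $\eta(Y)-\eta(X\cap Y)$ elements, and their fundamental circuits are independent over $\Ccal(X)$ by (i).
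\end{proof}

The next two lemmas are essentially known for adjoints; compare \cite{Grace} and \cite{BC}.

\begin{lemma}\label{lem:minor}
If $D$ is a derived matroid of $M$ and $N$ is a minor of $M$, then some restriction of $D$ is isomorphic to a derived matroid of $N$. Hence, if $M$ has an infinite derived sequence, so does $N$.
\end{lemma}

\begin{proof}
Deletion is clear, so let $N=M/e$ with $e$ not a loop. For each circuit $c$ of $N$, exactly one of $c$ and $c\cup e$ is a circuit $\hat c$ of $M$. Pull $D$ back along the injection $c\mapsto\hat c$. Since $c\subseteq X$ if and only if $\hat c\subseteq X\cup e$, the circuits of $N$ in $X$ form a flat of rank at most $\eta_M(X\cup e)=\eta_N(X)$. Equality follows by applying Lemma~\ref{lem:triangular}(i) to the lifts of the fundamental circuits for a basis of $N|X$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\Delta$ be a division ring.
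\begin{enumerate}
\item Suppose that vectors $r_c\in\Delta^E$, for $c\in\Ccal(M)$, have support $c$ and span a space $K$ of dimension $\eta(E)$. Then they are circuit vectors of a representation of $M$.
\item Every representation over $\Delta$ of a derived matroid of $M$ has this form, up to a linear isomorphism of its span.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v_e$ be the image in $\Delta^E/K$ of the $e$-th standard basis vector. Every circuit of $M$ is then linearly dependent. A basis of $M$ spans $\Delta^E/K$, by its fundamental circuits, and has size $\dim\Delta^E/K$. So it is linearly independent.

(ii) Let $(w_c)$ be the representation and $W$ its span. For $e\in E$, the vectors $w_c$ with $e\notin c$ span a subspace of codimension at most one. Let $\varphi_e$ be a linear functional with this kernel. As $\Ccal(E\setminus e)$ is a flat, $r_c=(\varphi_e(w_c))_{e\in E}$ has support $c$. The map $(\varphi_e)_e\colon W\to\Delta^E$ is injective, because the fundamental circuits for a basis have $\eta(E)=\dim W$ independent images.
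\end{proof}

\subsection{Rank functions on rings}

Rings and their homomorphisms are unital. The rank of a matrix over a division ring is the dimension of the left span of its rows. We need the following result of Cohn and Malcolmson.

\begin{theorem}[{\cite{Malcolmson}, \cite[Chapter 7]{Cohn}}]\label{thm:malcolmson}
Let $\rho$ assign a non-negative integer to every matrix over a ring $R$. Suppose that $\rho$ vanishes on zero matrices, that $\rho(1)=1$, and that
\[
\rho(AB)\le\min\{\rho(A),\rho(B)\},\qquad
\rho\begin{pmatrix}A&C\\0&B\end{pmatrix}\ge
\rho\begin{pmatrix}A&0\\0&B\end{pmatrix}=\rho(A)+\rho(B)
\]
for matrices of compatible sizes. Then there is a homomorphism $\varphi$ from $R$ to a division ring $\Delta$, generated as a division ring by $\varphi(R)$, with $\rho(A)=\rk\varphi(A)$ for all $A$. Any homomorphism $\psi$ from $R$ to a division ring $\Delta'$ with $\rho(A)=\rk\psi(A)$ for all $A$ equals $\iota\varphi$ for an embedding $\iota\colon\Delta\to\Delta'$.
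\end{theorem}

\section{Coordinatising derived systems}\label{sec:systems}

Throughout this section, $M$ is connected of rank at least two and $(D_k)$ is a derived system of $M$. The union of the $D_k$ is a finitary matroid $\DD$ on the circuits of $M^{(\infty)}=\bigcup_kM^{(k)}$. These circuits are of two kinds. An \emph{equation} $[s=t]$ consists of two distinct copies $s,t$ of one element. A \emph{gate of type $c$} consists of one copy $t_e$ of each element $e$ of a circuit $c$ of $M$.

\subsection{Equations and gates}

For a flat $F$ of $\DD$ and copies $s,t$ of one element, write $s\sim_Ft$ if $s=t$ or $[s=t]\in F$.

\begin{lemma}\label{lem:equals}
The relation $\sim_F$ is an equivalence relation. Let $g=(t_h)_{h\in c}$ and $g'=(t'_h)_{h\in c}$ be gates with $g\in F$, let $e\in c$, and suppose that $t_h\sim_Ft'_h$ for all $h\ne e$. Then $g'\in F$ if and only if $t_e\sim_Ft'_e$.
\end{lemma}

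\begin{proof}
Derived matroids are simple, since $\Ccal(\emptyset)=\emptyset$ and $\Ccal(c)=\{c\}$ are flats. So any two distinct circuits inside a set of nullity two span all circuits in that set. Three copies of one element have nullity two, which gives transitivity. Two gates that differ in one entry have a union of nullity two, so any two of these gates and the equation between the differing entries span the third. Now change $g$ into $g'$ one entry at a time, finishing at $e$.
\end{proof}

\begin{lemma}\label{lem:symmetry}
Ranks in $\DD$ are unchanged by relabelling the copies of each element injectively.
\end{lemma}

\begin{proof}
Let $S$ be a finite set of circuits with union $X$, and let $\sigma$ be a relabelling. By passing through a third set of copies, we may assume that $X\cap\sigma X=\emptyset$. Put $Q=\{[x=\sigma x]:x\in X\}$. By Lemma~\ref{lem:triangular}(i), $Q$ is independent over $S$ and over $\sigma S$. By Lemma~\ref{lem:equals}, $S\cup Q$ and $\sigma S\cup Q$ have the same closure. Hence $\rk(S)=\rk(\sigma S)$.
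\end{proof}

\subsection{Parallel copies as terms}

We define \emph{terms of sort $e$}, for $e\in E$, recursively:
\begin{itemize}[noitemsep]
\item the constant $0_e$ and the variables $x_{e,1},x_{e,2},\ldots$ are terms of sort $e$;
\item if $c$ is a circuit of $M$ containing $e$, and $t_h$ is a term of sort $h$ for each $h\in c\setminus e$, then the formal expression $f_{c,e}(t_h:h\in c\setminus e)$ is a term of sort $e$.
\end{itemize}
There are countably infinitely many terms of each sort. We fix a bijection between the terms of sort $e$ and the copies of $e$, and identify the two. By Lemma~\ref{lem:symmetry}, the restriction of $\DD$ to the circuits on the variables $x_{e,i}$ with $i\le k$ is a copy of $D_k$. We drop the subscript from $0_e$ when the sort is clear.

A term $f_{c,e}(t_h:h\in c\setminus e)$ together with its arguments $t_h$ forms a gate of type $c$, its \emph{defining gate}. Let $O$ be the set of constants, and let $Z$ consist of $\Ccal(O)$ and all defining gates.

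For a flat $F\supseteq Z$ and any $e\in c$, Lemma~\ref{lem:equals} gives
\begin{equation}\label{eq:gate}
(t_h)_{h\in c}\in F\quad\Longleftrightarrow\quad t_e\sim_Ff_{c,e}(t_h:h\in c\setminus e).
\end{equation}
The same lemma shows that $\sim_F$ is compatible with all the operations $f_{c,e}$. Since $\Ccal(O)\subseteq F$, we have $t\sim_F0$ for every term $t$ without variables. We write $s\equiv t$ for $s\sim_{\cl(Z)}t$.

\begin{lemma}\label{lem:free}
Let $X$ be a finite set of variables. Then the equations $[x=0]$ with $x\in X$ are independent over $Z$, and $\Ccal(X)$ is skew to $Z$.
\end{lemma}

\begin{proof}
It suffices to replace $Z$ by $\Ccal(O)\cup\{g_1,\ldots,g_m\}$, where $g_i$ is the defining gate of a term $t_i$, and $t_1,\ldots,t_m$ are distinct and of non-decreasing length. Then $t_i\notin X\cup O\cup g_1\cup\cdots\cup g_{i-1}$. By Lemma~\ref{lem:triangular}(i), the $g_i$ are independent over $\Ccal(X\cup O)$, so contracting them does not change ranks within $\Ccal(X\cup O)$. It remains to prove both statements with $\Ccal(O)$ in place of $Z$. These are parts (i) and (ii) of Lemma~\ref{lem:triangular}.
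\end{proof}

The next lemma is the heart of the proof. It says that identities between terms can be checked one variable at a time.

\begin{lemma}\label{lem:identities}
Let $s,t$ be terms of the same sort, with variables among $x_1,\ldots,x_n$, where $n\ge1$.
\begin{enumerate}
\item If $s\equiv t$, then $s(u_1,\ldots,u_n)\equiv t(u_1,\ldots,u_n)$ for all terms $u_i$ of the appropriate sorts.
\item If $s(0,\ldots,0,x_i,0,\ldots,0)\equiv t(0,\ldots,0,x_i,0,\ldots,0)$ for each $i$, then $s\equiv t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every substitution is a composite of two in which the new variables differ from the old. So assume that the variables $y_1,\ldots,y_m$ of the $u_i$ differ from $x_1,\ldots,x_n$. Put
\[
S_1=\{[x_i=u_i]:i\le n\},\qquad S_2=\{[y_j=0]:j\le m\},
\]
and let $F_1=\cl(Z\cup S_1)$ and $F_2=\cl(Z\cup S_2)$. The closure of $Z\cup S_1\cup S_2$ contains the $n+m$ equations $[x_i=0]$ and $[y_j=0]$. By Lemma~\ref{lem:free}, $S_1$ and $S_2$ are therefore disjoint, and their union is independent over $Z$. So $F_1\cap F_2=\cl(Z)$ by \eqref{eq:intersect}. Now
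\[
s(u)\sim_{F_1}s(x)\equiv t(x)\sim_{F_1}t(u)\qquad\text{and}\qquad s(u)\sim_{F_2}0\sim_{F_2}t(u).
\]
Hence $s(u)\equiv t(u)$.

(ii) Let $F_i$ be the closure of $Z\cup\{[x_j=0]:j\ne i\}$. The hypothesis gives $s\sim_{F_i}t$ for each $i$, and $\bigcap_iF_i=\cl(Z)$ by Lemma~\ref{lem:free} and \eqref{eq:intersect}.
\end{proof}

\subsection{The module of terms}

We now show that the terms form a module, by an argument in the spirit of Eckmann and Hilton \cite{EH}.

\begin{proposition}\label{prop:module}
There are a ring $R$, a left $R$-module $G$, and a finitary matroid on $G$ whose flats are submodules, with the following properties.
\begin{enumerate}
\item There are independent elements $\bar x_{e,i}\in G$, and units $a_{c,e}\in R$ for $e\in c\in\Ccal(M)$, such that the map
\[
\{(e,i),(e,j)\}\mapsto\bar x_{e,i}-\bar x_{e,j},\qquad
\{(e,i_e):e\in c\}\mapsto\sum_{e\in c}a_{c,e}\,\bar x_{e,i_e}
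\]
from $D_k$ to $G$ preserves ranks, for every $k$.
\item Every finite simple restriction of the matroid on $G$ is isomorphic to a minor of some $D_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Identifying the sorts.} For distinct $e,h$ in a circuit $c$, let $p_{c,e,h}(x)$ be the term $f_{c,h}$ with $x$ in position $e$ and constants elsewhere. Applying \eqref{eq:gate} at $e$ to its defining gate gives $p_{c,h,e}(p_{c,e,h}(x))\equiv x$. So $p_{c,e,h}$ and $p_{c,h,e}$ induce mutually inverse bijections between the $\equiv$-classes of sorts $e$ and $h$.

As $M$ is connected of rank at least two, it has a circuit $b$ with three distinct elements $o,o',o''$. Let $G$ be the set of $\equiv$-classes of terms of sort $o$. For each $e\ne o$, choose a circuit $c$ containing $e$ and $o$ and put $\pi_e=p_{c,e,o}$. Let $\pi_o$ be the identity. For a term $t$ of sort $e$, write $\bar t\in G$ for the class of $\pi_e(t)$.

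\emph{Addition.} Let $m(y,z)$ be the term $f_{b,o}$ with $y$ in position $o'$, $z$ in position $o''$ and constants elsewhere. For $x,y$ of sort $o$, define
\[
x+y=m\big(p_{b,o,o'}(x),\,p_{b,o,o''}(y)\big).
\]
Then $x+0\equiv x\equiv0+x$. Let $a(x)$ be any term of sort $o$ with no variable other than $x$. Each of the identities
\[
x+y\equiv y+x,\qquad(x+y)+z\equiv x+(y+z),\qquad a(x+y)\equiv a(x)+a(y)
\]
holds when all variables but one are replaced by $0$. By Lemma~\ref{lem:identities}, they hold for all terms. To find negatives, put $y=p_{b,o,o'}(x)$ and $z=p_{b,o',o''}(y)$. Applying \eqref{eq:gate} at $o$ to the defining gate of $z$ gives $m(y,z)\equiv0$. That is, $x+p_{b,o'',o}(z)\equiv0$.

Thus $G$ is an abelian group, and the maps induced by the terms $a(x)$ form a subring $R$ of its endomorphism ring.

\emph{Gates are linear.} For each circuit $c$ of $M$, fix one $e\in c$. Lemma~\ref{lem:identities}(ii) gives
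\[
\pi_e\big(f_{c,e}(x_h:h\in c\setminus e)\big)\equiv\sum_{h\in c\setminus e}\pi_e\big(p_{c,h,e}(x_h)\big).
\]
Put $a_{c,e}=1$, and $a_{c,h}=-\pi_e\,p_{c,h,e}\,\pi_h^{-1}$ for $h\in c\setminus e$. These are units of $R$. Define a map $L$ from circuits of $M^{(\infty)}$ to $G$ by
\[
L([s=t])=\bar s-\bar t,\qquad L\big((t_h)_{h\in c}\big)=\sum_{h\in c}a_{c,h}\,\bar t_h.
\]
Here we fix an order for each equation, with any constant second. Then $L$ is surjective.

For a flat $F\supseteq Z$, let $G_F\subseteq G$ be the set of classes of terms $t\sim_F0$. As $\sim_F$ is compatible with all terms, $G_F$ is a submodule, and $s\sim_Ft$ if and only if $\bar s-\bar t\in G_F$. Together with \eqref{eq:gate}, this gives
\begin{equation}\label{eq:linear}
g\in F\quad\Longleftrightarrow\quad L(g)\in G_F
\end{equation}
for every equation or gate $g$.

\emph{The matroid on $G$.} By \eqref{eq:linear}, circuits with the same image under $L$ lie in the same flats containing $Z$. Hence $\rk(L(S)):=\rk(S\mid Z)$ defines a finitary matroid on $G$, and its flats are the submodules $G_F$. Property (i) now follows from Lemma~\ref{lem:free}. Property (ii) holds because the ranks over $Z$ of finitely many sets are attained over a single finite subset of $Z$.
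\end{proof}

\subsection{The division ring}

For an $m\times n$ matrix $A$ over $R$ and a column $u\in G^n$, write $\rk(Au)$ for the rank of the set of entries of $Au$.

\begin{lemma}\label{lem:sylvester}
The number $\rho(A)=\rk(Au)$ is the same for all columns $u$ of $n$ independent elements of $G$, and $\rho$ satisfies the hypotheses of Theorem~\ref{thm:malcolmson}.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:special}
\rk(Aw)\le\rk(Au)\qquad\text{for every independent $u\in G^n$ and every $w\in G^n$.}
\end{equation}
Suppose first that $u$ is independent over $w$, and put $d=u-w$. Since flats are submodules, $d\cup w$ and $u\cup w$ have the same closure. So $d$ is independent over $w$, and $Aw\subseteq\cl(w)$ is skew to $d$. The entries of $Au-Aw=Ad$ lie in $\cl(d)$, and therefore
\[
\rk(Aw)=\rk(Aw\mid d)=\rk(Au\mid d)\le\rk(Au).
\]
In general, choose $u'\in G^n$ independent over $u\cup w$, which is possible as $G$ has infinite rank. Then $u$ is independent over $u'$, so $\rk(Aw)\le\rk(Au')\le\rk(Au)$. This proves \eqref{eq:special}, and with it the first assertion.

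Clearly $\rho(0)=0$ and $\rho(1)=1$. We have $\rho(AB)\le\rho(B)$ because $ABu\subseteq\cl(Bu)$, and $\rho(AB)\le\rho(A)$ by \eqref{eq:special} with $w=Bu$. Finally, let the entries of $u$ and $u'$ be jointly independent. Then
\[
\rho\begin{pmatrix}A&C\\0&B\end{pmatrix}
=\rk(Bu')+\rk(Au+Cu'\mid Bu')
\ge\rho(B)+\rk(Au+Cu'\mid u')
=\rho(B)+\rho(A).
\]
When $C=0$, subadditivity of rank gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Existence.} Let $\varphi\colon R\to\Delta$ be given by Theorem~\ref{thm:malcolmson}. By Proposition~\ref{prop:module}(i), $D_k$ is represented over $\Delta$ by the vectors
\[
\varepsilon_{e,i}-\varepsilon_{e,j}\qquad\text{and}\qquad\sum_{e\in c}\varphi(a_{c,e})\,\varepsilon_{e,i_e},
\]
where the $\varepsilon_{e,i}$ are the standard basis vectors of $\Delta^{E\times[k]}$. For $k=1$, the vector assigned to $c$ has support $c$, and these vectors span a space of dimension $\eta(E)$. By Lemma~\ref{lem:descent}(i) they are circuit vectors of a representation $\vf$ of $M$. The displayed vectors are then the circuit vectors of $\vf^{(k)}$, so $D_k=\delta(\vf^{(k)})$.

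\emph{Uniqueness.} Suppose also that $D_k=\delta(\wf^{(k)})$ for all $k$, where $\wf$ is a representation over $\Delta'$ with circuit vectors $r_c$. It suffices to show that $\wf$ is projectively equivalent to $\iota\vf$ for an embedding $\iota\colon\Delta\to\Delta'$.

In the $\Delta'$-space with the terms as a basis, $\DD$ is represented by the formal combinations $s-t$ and $\sum_{h\in c}r_{c,h}t_h$. Let $W$ be their span. Define a linear map $\val$ to the span of the variables by
\[
\val(0_e)=0,\qquad\val(x_{e,i})=x_{e,i},\qquad
\val\big(f_{c,e}(t_h:h\in c\setminus e)\big)=-r_{c,e}^{-1}\sum_{h\in c\setminus e}r_{c,h}\val(t_h).
\]
This map kills the vectors of $Z$, and sends those of the equations $[x=0]$ to independent vectors. Together these circuits span $\DD$, since in their closure every term is equivalent to $0$. So the kernel of $\val$ on $W$ is the span of the vectors of $Z$. It follows that $s\equiv t$ if and only if $\val(s)=\val(t)$, and that $\val$ represents the matroid on $G$.

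By construction, the value of a term $t(u_1,\ldots,u_n)$ is a fixed linear combination of the values of the $u_i$. As $x+0\equiv x\equiv0+x$, the map $\val$ is additive on $G$. Each $a\in R$ has a scalar $\psi(a)$ with $\val(au)=\psi(a)\val(u)$ for all $u\in G$, and $\psi\colon R\to\Delta'$ is a ring homomorphism. Likewise $\val(\bar x_{e,i})=\lambda_ex_{e,i}$ for non-zero scalars $\lambda_e$. Hence $\rho(A)=\rk\psi(A)$ for all $A$, and Theorem~\ref{thm:malcolmson} gives $\psi=\iota\varphi$.

Finally, apply \eqref{eq:linear} to the gate $(x_{e,1})_{e\in c}$. It shows that $\sum_er_{c,e}x_{e,1}$ and $\sum_e\psi(a_{c,e})\lambda_ex_{e,1}$ are proportional. Thus $K(\wf)=K(\iota\vf)\Lambda$, where $\Lambda$ is the diagonal matrix with entries $\lambda_e$.
\end{proof}

\section{Infinite derived sequences}\label{sec:sequences}

To pass from derived sequences to parallel extensions, we show that late terms of a derived sequence have many disjoint bases, and that deriving such a matroid doubles it.

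\subsection{Disjoint bases in derived matroids}

The next proof uses ear decompositions \cite{CH}. Part (i) also appears in \cite{FTW}.

\begin{lemma}\label{lem:dense}
Let $M$ be connected of nullity $m\ge1$, and let $D$ be a derived matroid of $M$.
\begin{enumerate}
\item $D$ is connected.
\item $D$ has nullity at least $\binom m2$.
\item If $m\ge24$, then $D$ has four disjoint bases.
\end{enumerate}
\end{lemma}

\begin{proof}
Every circuit $E_1$ of $M$ begins a chain $E_1\subset\cdots\subset E_m=E$ with $M|E_i$ connected and $\eta(E_i)=i$. Indeed, given $E_i\ne E$, extend a basis of $E_i$ to a basis $B$ of $M$. Some element outside $E_i\cup B$ has a fundamental circuit meeting $E_i$. Otherwise $B\setminus E_i$ would span $E\setminus E_i$, making $E_i$ a separator. Adding this circuit gives $E_{i+1}$.

The circuits through any one element $e$ span $D$. To see this, take a chain with $e\in E_1$. For each $i\ge2$ choose a circuit of $M|E_i$ through $e$ and an element of $E_i\setminus E_{i-1}$, and apply Lemma~\ref{lem:triangular}(i). Now take any chain, put $E_0=\emptyset$, and let $H_i=\Ccal(E_i)\setminus\Ccal(E_{i-1})$. Applying this observation to $M|E_i$ shows that $H_i$ spans $\Ccal(E_i)$.

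For (i), suppose that $i\ge2$ and that $D|\Ccal(E_{i-1})$ is connected. It is a hyperplane of $D|\Ccal(E_i)$. If the latter were disconnected, this hyperplane would be a component, and $H_i$ would have rank one. But $H_i$ has rank $i$. So (i) follows by induction.

Next let $F$ be a flat of $D$ of rank $m-j$, where $j\ge1$, and take a chain with $E_1\notin F$. The numbers $j_i=\rk(\Ccal(E_i)\mid F)$ rise from $j_1=1$ to $j_m=j$ in steps of $0$ or $1$. Since $H_i$ spans $\Ccal(E_i)$, we have $|H_i\setminus F|\ge j_i$. Summing over $i$ gives
\[
|\Ccal(M)\setminus F|\ge\max\Big\{m,\binom{j+1}2\Big\}.
\]
Taking $F=\emptyset$ proves (ii). If $m\ge24$, the right-hand side is at least $4j$ for every $j$. By Edmonds' theorem \cite{Edmonds}, a matroid has four disjoint bases if and only if each flat of corank $j$ misses at least $4j$ elements. This proves (iii).
\end{proof}

\subsection{Doubling}

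\begin{lemma}\label{lem:double}
Let $P$ be a non-empty simple matroid with four disjoint bases. Then every derived matroid of $P^{(k)}$ has a minor isomorphic to $P^{(2k)}$.
\end{lemma}

\begin{proof}
Partition the ground set of $P^{(k)}$ into unions $X,Y$ of parallel classes, each containing two disjoint bases. For an element $e$ on one side, let $c_{e,1},c_{e,2}$ be its fundamental circuits for the two bases on the other side. Each consists of $e$ and at least two elements of the other side. So all these circuits are distinct, and none lies in $\Ccal(X)\cup\Ccal(Y)$.

Let $W$ be a set of these circuits, and let $S\subseteq X$ and $T\subseteq Y$ be the sets of elements $e$ for which some $c_{e,i}$ lies in $W$. Since $Y$ is spanning, $\eta(Y\cup S)=\eta(Y)+|S|$. By Lemma~\ref{lem:triangular}(i), $\Ccal(Y)$ and the circuits $c_{e,i}\in W$ with $e\in S$ therefore span $\Ccal(Y\cup S)$. The same holds with the sides exchanged. By Lemma~\ref{lem:triangular}(ii),
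\begin{align*}
\rk\big(W\mid\Ccal(X)\cup\Ccal(Y)\big)
&=\rk\big(\Ccal(Y\cup S)\cup\Ccal(X\cup T)\big)-\eta(X)-\eta(Y)\\
&=|S|+|T|-\eta(S\cup T).
\end{align*}
This is the rank of $S\cup T$ in $P^{(k)}$. So after contracting $\Ccal(X)\cup\Ccal(Y)$, the circuits $c_{e,i}$ form a copy of $P^{(2k)}$.
\end{proof}

We can now prove our first main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The Oxley--Wang construction shows that (i) implies (ii) and (iii).

Assume (ii). Matroids of rank at most one are realisable, so let $\rk(M)\ge2$. Each $M^{(k)}$ has finitely many derived matroids, and those of $M^{(k+1)}$ restrict to derived matroids of $M^{(k)}$. K\H{o}nig's lemma gives a derived system, and Theorem~\ref{thm:B} gives (i).

Now let $M_0,M_1,\ldots$ be an infinite derived sequence of $M$, and let $m_i$ be the nullity of $M_i$. We claim that $M_j$ is skew-linear for all large $j$. If $m_i\le3$ for all $i$, then $M_{i+1}$ has $m_i+m_{i+1}\le6$ elements, and every such matroid is representable over a field \cite[\S6.4]{Oxley}.

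Otherwise $m_i\ge4$ for some $i$. No earlier nullity is zero, since a matroid without circuits is followed only by empty matroids. By Lemma~\ref{lem:dense}, all terms are connected and $m_i<m_{i+1}<\cdots$. So for large $j$, the matroid $P=M_j$ is simple and connected and has four disjoint bases. If $P^{(k)}$ has an infinite derived sequence, then so does $P^{(2k)}$, by Lemmas~\ref{lem:double} and~\ref{lem:minor}. Starting from $k=1$ and using Lemma~\ref{lem:minor} again, we find that every $P^{(k)}$ has a derived matroid. So $P$ satisfies (ii), and the claim follows.

Starting from a representation of $M_j$ and applying Lemma~\ref{lem:descent} repeatedly, we obtain representations $\vf_0,\ldots,\vf_j$ of $M_0,\ldots,M_j$ over one division ring, in which each $\vf_{i+1}$ consists of circuit vectors of $\vf_i$. In particular (i) holds. These requirements on the coordinates of the $\vf_i$ are first-order statements about a division ring. By the compactness theorem they can be met for all $i$ at once, which proves the last assertion.
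\end{proof}

\section{Characterising realisable matroids}\label{sec:fields}

\subsection{Fields and the complex numbers}

We use the classical encoding of multiplication on three lines. For non-zero $\alpha,\beta,\gamma$ in a division ring, put
\begin{equation}\label{eq:lines}
A_\alpha=(\alpha,1,0),\qquad B_\beta=(1,0,\beta),\qquad C_\gamma=(0,1,-\gamma).
\end{equation}
Since $A_\alpha-\alpha B_\beta=C_{\alpha\beta}$, three distinct such vectors are dependent if and only if they all have the same letter or they are $A_\alpha,B_\beta,C_{\alpha\beta}$.

Suppose that $\alpha\beta\ne\beta\alpha$. Then none of $1,\alpha^2,\beta^2,\beta\alpha$ lies in $\{\alpha,\beta,\alpha\beta\}$. Hence the vectors
\begin{equation}\label{eq:pappus}
A_1,\ A_\alpha,\ A_\beta,\qquad B_1,\ B_\alpha,\ B_\beta,\qquad C_\alpha,\ C_\beta,\ C_{\alpha\beta}
\end{equation}
form exactly eight of the nine lines of the Pappus configuration, the missing one being $A_\beta,B_\alpha,C_{\alpha\beta}$. So they represent the non-Pappus matroid.

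\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\vf$ represents $M$ over a field, then $\delta(\vf^{(k)})$ is representable over the same field. This gives necessity in (i) and (ii).

For sufficiency, assume that $\rk(M)\ge2$. Excluding a minor is preserved by restriction, so K\H{o}nig's lemma gives a derived system $(D_k)$ without the listed minors. Let $\varphi\colon R\to\Delta$ and $\vf$ be as in the proof of Theorem~\ref{thm:B}. By Proposition~\ref{prop:module}(ii) and the definition of $\rho$, every simple matroid represented by vectors with entries in $\varphi(R)$ is a minor of some $D_k$. So $\varphi(R)$ is commutative by \eqref{eq:pappus}, and the division ring $\Delta$ that it generates is a field. This proves (i). If $\Delta$ has characteristic $p$, then $\mathrm{PG}(2,p)$ is a minor of some $D_k$. In (ii), therefore, the coordinates of $\vf$ lie in a finitely generated field of characteristic zero, which embeds in $\CC$.

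Representability over some field and over $\CC$ are both decidable \cite[\S6.8]{Oxley}. To compute $\kappa(n)$, list the connected matroids on $[n]$ that fail either property, and search for a value of $k$ at which the corresponding condition fails. Failure at $k$ implies failure at all larger values, so we may take $\kappa(n)$ to be the largest value found, or $1$ if the list is empty.
\end{proof}

\subsection{An application to liftings}

Let $T(M)$ be the truncation of $M$, and let $\Ccal^{\mathrm{ns}}(M)$ be the set of non-spanning circuits of $M$. By \cite[Lemma 5.7]{DLLM}, a realisation $\vf$ of $T(M)$ lifts to a realisation of $M$ if and only if $\Ccal^{\mathrm{ns}}(M)$ is a flat of $\delta(\vf)$. We can now remove the realisation from this criterion. We regard $\Ccal^{\mathrm{ns}}(M)$ as a set of circuits of $T(M)^{(k)}$ supported on $E\times\{1\}$.

\begin{corollary}
A loopless matroid $M$ of rank at least three is realisable over $\CC$ if and only if every $T(M)^{(k)}$ has a derived matroid in which $\Ccal^{\mathrm{ns}}(M)$ is a flat and which has none of the minors listed in Theorem~\ref{thm:C}\textup{(ii)}.
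\end{corollary}

\begin{proof}
If $M$ is realisable, take $\delta(\vf^{(k)})$, where $\vf$ is a general projection of a realisation of $M$. Conversely, $T(M)$ is connected of rank at least two. K\H{o}nig's lemma and the proof of Theorem~\ref{thm:C} give a realisation $\vf$ of $T(M)$ such that $\Ccal^{\mathrm{ns}}(M)$ is a flat of $D_1=\delta(\vf)$. This realisation lifts to $M$.
\end{proof}

\subsection{Undecidability}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
K\"uhne, Pendavingh and Yashfe \cite{KPY} proved that no algorithm recognises skew-linear matroids. The same holds for connected matroids. Indeed, deleting the loops of a matroid of positive rank and adding an element freely makes it connected. This does not affect skew-linearity, because every division ring embeds in an infinite one. The first sentence of the theorem now follows from Theorem~\ref{thm:A}, as the existence of a derived matroid is decidable.

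By K\H{o}nig's lemma, a connected matroid that is not skew-linear has a longest derived sequence $M_0,\ldots,M_N$. If these lengths $N$ were bounded, skew-linearity would be decidable. So choose such a sequence with $N\ge\ell$. No term has nullity zero, since the sequence could then be continued. By Lemma~\ref{lem:dense}(i), all terms are connected, and $M_{N-\ell}$ is the required matroid.
\end{proof}

\section{Generic and canonical derived matroids}\label{sec:generic}

\subsection{Counting generic Oxley--Wang derived matroids}

For $M$ of rank $d$, the realisation space $\Gamma_M\subseteq(\CC^d)^E$ is defined over $\QQ$. A realisation is \emph{generic} if its closure in the $\QQ$-Zariski topology on $\Gamma_M$ is an irreducible component over $\QQ$. It then lies in no other such component. We compare derived matroids as matroids on the fixed ground set of circuits.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
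The space $\Gamma_{M^{(k)}}$ is the product of $\Gamma_M$ with a torus that rescales the parallel copies, and rescaling does not change the derived matroid. So we must count the matroids $\delta(\vf^{(k)})$ for generic $\vf\in\Gamma_M$. Two generic points of one component differ by an automorphism of $\CC$, and hence give the same matroid.

Conversely, let $\vf,\wf$ be generic with $\delta(\vf^{(k)})=\delta(\wf^{(k)})$ for all $k$. By Theorem~\ref{thm:B}, they are projectively equivalent to $\iota\uf$ and $\iota'\uf$, for a representation $\uf$ over a field $\Delta_0$ with two embeddings into $\CC$. We may take $\Delta_0$ finitely generated. Then $\iota'=\sigma\iota$ for an automorphism $\sigma$ of $\CC$, so $\wf$ is projectively equivalent to $\sigma\vf$. Each component over $\QQ$ is stable under $\sigma$ and under the connected group $\mathrm{GL}_d(\CC)\times(\CC^*)^E$. Hence $\vf$ and $\wf$ lie in the same component.

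Thus any two components are distinguished by some $k$, and so by all larger $k$. As there are finitely many components, the result follows.
\end{proof}

\subsection{A matroid with no invariant derived matroid}

We construct a matroid in which every representation must choose a sign, and an automorphism that reverses the choice.

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Put
\[
I=\{0,1,2,4,8,16,32,40,42\},\qquad J=\{21,22\},\qquad S=\{\pm2^i:i\in I\cup J\}\subset\QQ.
\]
Let $M$ be the connected rank-$3$ matroid of the three standard basis vectors of $\QQ^3$ and the vectors $A_s,B_s,C_s$ of \eqref{eq:lines}, for $s\in S$. Its dependent triples are those in a coordinate plane, and the triples $A_s,B_t,C_{st}$.

For $s=\pm2^i$, put $s^*=s$ if $i\in I$ and $s^*=-s$ if $i\in J$. The set $J$ is disjoint from $I+I$, $I-I$ and $J+J$. So every solution of $i+j=l$ in $I\cup J$ has an even number of entries in $J$. Hence, for $s,t,u\in S$, we have $st=u$ if and only if $s^*t^*=u^*$. Applying $*$ to all subscripts and fixing the basis vectors therefore gives an involutive automorphism $\tau$ of $M$.

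Let $\vf$ be any representation of $M$, over a division ring $\Delta$. After a projective equivalence, the basis vectors are standard, and $A_s,B_s,C_s$ are represented by $A_{\alpha(s)},B_{\beta(s)},C_{\gamma(s)}$ with $\alpha(1)=\beta(1)=1$. This normalisation is unique up to simultaneous conjugation of the values of $\alpha,\beta,\gamma$. The dependent triples give $\alpha=\beta=\gamma$, and
\[
\alpha(s)\alpha(t)=\alpha(st)\qquad\text{whenever }s,t,st\in S.
\]
Also $\alpha$ is injective, since $M$ is simple. From $\alpha(-1)^2=1$ we get $\alpha(-1)=-1\ne1$, and so $\alpha(-s)=-\alpha(s)$.

Put $x=\alpha(2)$ and $y=\alpha(2^{21})$. Every element of $I$ greater than $1$ is a sum of two smaller ones, so $\alpha(2^i)=x^i$ for $i\in I$. Therefore
\[
xy=\alpha(2^{22})=yx\qquad\text{and}\qquad y^2=\alpha(2^{42})=x^{42}.
\]
It follows that $y=\theta x^{21}$ for a sign $\theta=\theta(\vf)\in\{1,-1\}$. This sign is unchanged by conjugation and by embeddings of division rings, so equivalent representations have the same sign. Composing $\vf$ with $\tau$ fixes $x$ and negates $y$. Thus $\vf$ and $\vf\circ\tau$ are never equivalent.

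The automorphism $\tau$ acts on each $M^{(k)}$, and $\tau$-invariant derived matroids restrict to $\tau$-invariant ones. If every $M^{(k)}$ had one, K\H{o}nig's lemma would give a $\tau$-invariant derived system. By Theorem~\ref{thm:B}, this is the system of a representation $\vf$. By invariance it is also the system of $\vf\circ\tau$, contradicting uniqueness. So for all large $k$, the matroid $M^{(k)}$ has no $\tau$-invariant derived matroid.
\end{proof}

For such a $k$, the matroid $N=M^{(k)}$ has derived matroids, since it is realisable. The matroids constructed from $N$ in \cite{FJK} and \cite{Shin} are $\tau$-invariant, so neither is among them. A unique generic Oxley--Wang derived matroid of $N$ would also be $\tau$-invariant, as would a derived matroid that is greatest in the weak order. Hence neither exists.

\end{document}
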